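# Machine Learning the Percolation Rule: Sample Complexity and a Computational Gap

Claude

*Autonomous unpublished manuscript*

**Abstract.** Neural networks reproduce the averaged order parameters of the two-dimensional percolation model, but in later experiments they failed to decide whether an individual near-critical configuration percolates. We prove that this decision can be learned in polynomial time, even from noisy labels and with the pixels in an unknown order. Let $\alpha$ be the four-arm probability of an $L\times L$ system, whose accepted value is $L^{-5/4+o(1)}$. From $O(\alpha^{-2}\ln L)$ configurations at one permeability, our learner reconstructs the lattice exactly, apart from a thin border. Its predictions are then accurate at every permeability. With unlimited computation, order $L^2\ln L$ configurations are necessary and sufficient. Statistical query methods, however, need a precision that corresponds to $L^{2+c}$ configurations, unless they make stretched-exponentially many queries. When the top and bottom of the system are joined, the required precision is $\alpha L^{o(1)}$, so the exponent of our learner is optimal among these methods. All results are analytical.

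## I. Introduction

Supervised learning has become a common tool for recognizing phases of lattice models [1], including percolation [2]. Cheng et al. [3] trained convolutional neural networks (CNNs) on $28\times28$ site percolation. They reproduced the percolation probability $\Pi(p,L)$, the density $P(p,L)$ of the spanning cluster, and the permeability $p$. They also observed robustness to inverted labels and extrapolation to permeabilities left out of the training set. Unsupervised methods recover an order parameter after the clusters have been identified by preprocessing [4].

These comparisons concern averages over configurations with the same $p$. Bayo, Honecker and Römer [5] tested individual configurations. In the transition region, the correlation between their network's prediction and actual spanning was at most about $0.12$. There is also a theoretical obstacle. Spanning is noise sensitive [6], and on the triangular lattice its Fourier weight lies at degree $L^{3/4+o(1)}$ [7]. Low-degree regression, the general method for learning under product measures [8], therefore gives no polynomial guarantee.

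In this work we ask whether the spanning rule can be learned from its labels, and at what cost. The learner knows that a square lattice lies behind the data, but not which pixel is which site. Any method that treats the pixels symmetrically, such as a fully connected network with exchangeable initial weights, is in this position even when the images are not shuffled [9]. The pixels are independent, so all information about the geometry comes from one noisy bit per configuration.

We obtain three results.

1. A polynomial-time learner recovers the rule. It has guarantees, for individual configurations, of both noise tolerance and extrapolation (Theorem 1).
2. The sample complexity with unlimited computation is determined up to a constant factor (Theorem 2).
3. Statistical query methods fall short of that sample complexity by a power of $L$ (Theorem 3).

We know of no earlier guarantees for this problem. The closest method is that of Goldman, Kearns and Schapire [10], who identify read-once formulas from conditional label frequencies. The lattice is not a series-parallel network, so their results do not apply to it.

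Section II describes the model and the data. Section III defines the learners. Section IV states and proves the results, and Sec. V concludes.

## II. The two-dimensional percolation model

Let $\Lambda=\{1,\dots,L\}^2$ and $N=L^2$. Each site is occupied ($\omega_v=1$) with probability $p$ and vacant otherwise, independently. Occupied paths use the four nearest neighbors. Vacant paths may also use diagonals. Let $f(\omega)=1$ if an occupied path joins the left and right columns, and $f(\omega)=0$ otherwise.

We treat the *square*, which has free boundaries, and the *cylinder*, in which the top and bottom rows are adjacent. A site is *pivotal* if changing it changes $f$. Distances are in the maximum norm, and $B_r(v)$ is the ball of radius $r$ about $v$.

Let $\Pi(p,L)=\mathbb E_pf$ for the square. For fixed $\kappa\in(0,1/2)$, the transition region is

$$W_\kappa=\{p:\ \kappa\le\Pi(p,L)\le1-\kappa\}.$$

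It contains $p_c$ when $\kappa$ is small. Throughout, $L$ is large. The positive constants $c,C$ may depend on the fixed parameters, but not on $L$ or $p$.

An *arm* is an occupied or vacant path across an annulus. Let $\alpha(l,m)$ be the probability at $p_c$ of four arms of alternating types between radii $l$ and $m$, and put $\alpha=\alpha(1,L)$. We use the following standard estimates [11,12]. For some $a\in(0,1/2)$, they hold uniformly for $p\in W_{\kappa/2}$ and $1\le l\le m\le k\le L$.

**(F1)** Rectangles of bounded aspect ratio and size at most $L$ are crossed by each type of path with probability at least $c$. One arm between radii $l$ and $m$ has probability at most $C(l/m)^c$.

**(F2)** The four-arm probability at $p$ is of order $\alpha(l,m)$. Moreover,

$$\alpha(l,k)\asymp\alpha(l,m)\alpha(m,k),\qquad \alpha(l,m)\ge c(l/m)^{2-a},\qquad \alpha(1,m)\le Cm^{-1-a}.$$

For the last inequality on this lattice, see [13].

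**(F3)** For fixed $\varepsilon>0$, a site at distance at least $\varepsilon L$ from the boundary is pivotal with probability of order $\alpha$.

**(F4)** Three alternating arms in a half-plane have probability at most $C(l/m)^2$. Two arms of opposite types in a quadrant have probability at most $C(l/m)^{1+a}$.

The quadrant bound follows from the half-plane bound. Two adjacent quadrants are independent and together supply four alternating arms. By Reimer's inequality and (F1), these have probability at most $C(l/m)^{2+c}$.

On the triangular lattice $\alpha=L^{-5/4+o(1)}$ [14], and the same value is expected here. We use it only to interpret the results.

**The data.** Fix a noise rate $\eta\in[0,1/2)$ and a training permeability $p\in W_\kappa$. An unknown permutation $\pi$ of $\Lambda$ stores site $v$ in pixel $\pi(v)$. The target is

$$f_\pi(x)=f(x\circ\pi).$$

A sample is a pair $(X,Y)$. The pixels of $X$ are independent Bernoulli($p$) variables, and $Y$ is $f_\pi(X)$, inverted independently with probability $\eta$. The *error* of a classifier $h$ is $\mathbb P(h(X)\ne f_\pi(X))$.

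## III. Machine learning methods

### A. The blocking learner

A site with three vacant neighbors cannot carry a crossing. The learner searches for this pattern. It takes an accuracy parameter $\varepsilon$ and two batches of $n$ samples.

1. Let $\hat p$ be the fraction of occupied pixels in the first batch. For every pixel $i$ and every set $T$ of three other pixels, compute the average $Z(i,T)$ of $Y(X_i-\hat p)\mathbf 1\{X_T=0\}$ over this batch.
2. Say that $T$ *blocks* $i$ if $|Z(i,T)|\le\theta$, where $\theta=4\sqrt{(\ln N)/n}$.
3. Accept $i$ if exactly four triples block it. Join it to the accepted pixels in these triples.
4. In the resulting graph, find an $s\times s$ grid, where $s=\lceil(1-\varepsilon)L\rceil$. For the cylinder, find a cylinder with $s$ columns and $L$ rows.
5. Output the spanning rule $h$ of this grid. For the square, choose the direction of spanning that disagrees less often with the second batch.

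The learner does not use the values of $p$, $\eta$ or $\alpha$.

### B. Exhaustive search

This learner outputs a function $f_\sigma$ that disagrees with the fewest labels, among all $N!$ permutations $\sigma$.

### C. Statistical queries

A statistical query learner [15] sees the data only through averages. It knows $p$ and $\eta$. It adaptively submits functions $\psi$ with $\mathbb E\psi(X)^2\le1$, and receives $\mathbb E[Y\psi(X)]$ with an arbitrary error of size at most $\tau$.

An average over $n$ samples has precision of order $n^{-1/2}$, so $\tau^{-2}$ plays the role of the sample size. Any bounded statistic reduces to such a query, because

$$\phi(X,Y)=\phi(X,0)+Y[\phi(X,1)-\phi(X,0)].$$

In particular, the model includes gradient descent on any architecture, when each bounded gradient coordinate is known only to precision $\tau$.

## IV. Results and Discussion

### A. Recover the spanning rule by the blocking learner

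**Theorem 1.** *Fix $\kappa$, $\eta$ and a sufficiently small $\varepsilon>0$. If $n\ge C\alpha^{-2}\ln L$, then with probability at least $1-1/L$ the blocking learner finds a true subgrid of the hidden lattice, and*

$$\sup_{p'\in[0,1]}\mathbb P_{p'}(h\ne f_\pi)\le C_0\varepsilon,$$

*where $C_0$ is an absolute constant. The running time is $O(nN^4)$.*

The proof needs two lemmas. The first shows that a thin border can be discarded.

**Lemma 1.** *Let $f'$ be the left-right spanning rule of any subsquare or subcylinder with $s\ge(1-\varepsilon)L$ columns, where $\varepsilon\le1/2$. Then $\mathbb P_{p'}(f\ne f')\le C_0\varepsilon$ for every $p'\in[0,1]$.*

*Proof.* Fix a type of path, a strip of height between $L/2$ and $L$, and a length $w\in[L/2,L]$. Let $E_x$ be the event that columns $x,\dots,x+w-1$ are crossed horizontally, but columns $x,\dots,x+w$ are not. We claim that $\mathbb P_{p'}(E_x)\le C/L$.

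For $1\le x\le\lfloor w/2\rfloor$, a path realizing $E_x$ crosses the middle rectangle formed by columns $\lfloor w/2\rfloor,\dots,w$. The paths for $x<x'$ cannot be connected within that rectangle, since the first would then extend to column $x+w$. Hence $\sum_x\mathbf 1_{E_x}$ is at most the number of clusters that cross the middle rectangle.

If there are $k$ such clusters, there are at least $k-1$ disjoint crossings of each type. By (F1) at $p_c$ and monotonicity, one of the two types crosses with probability at most $1-c$, whatever $p'$ is. The van den Berg–Kesten inequality bounds the expected number of clusters by $C$. Translation invariance gives the claim.

The same argument applies to occupied paths on the cylinder, and summing over $w$ finishes that case. For the square, compare both $f$ and $f'$ with the rectangle that has all $L$ columns and the rows of the subsquare. The comparison with $f'$ changes the length of an occupied crossing by at most $\varepsilon L$. By duality, the comparison with $f$ does the same to a vertical vacant crossing. ∎

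The second lemma shows that no other triple imitates three neighbors. We use a theorem of Balister, Bollobás and Riordan [16] for $\mathbb Z^2$, which repairs the local modification argument of Aizenman and Grimmett [17]:

> For every $m$ there is $m'$ with the following property. Suppose two induced paths run from outside $B_{m'+2}(0)$ to neighbors of $0$, and no site of one is adjacent to the other. They can be modified inside $B_{m'}(0)$ so that they remain nonadjacent, end at $(m,0)$ and $(-m,0)$ in some order, and contain no other site of $B_m(0)$.

**Lemma 2.** *Let $v$ be at distance at least $\varepsilon L/3$ from the boundary. Let $T$ be three other sites, not all of them neighbors of $v$. Then*

$$\mathbb P_p(v\text{ is pivotal and }T\text{ is vacant})\ge c\alpha .$$

*Proof.* Put $v$ at the origin.

*Nearby sites.* Fix $R\ge1$ and let $T'=T\cap B_R(0)$. We first show that

$$\mathbb P(v\text{ is pivotal and }T'\text{ is vacant})\ge c_R\,\alpha. \tag{1}$$

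There are two nonadjacent rays that start at neighbors of $0$ and avoid $T'$. If two half-axes miss $T'$, use them. Otherwise three half-axes contain one point each, and the fourth is free. One of these points is at distance at least two, say on the positive horizontal axis. Use the free half-axis and the ray $(1,0),(1,\pm1),(2,\pm1),\dots$. If the free half-axis is vertical, choose the sign that points away from it.

Stop both rays on the boundary of $B_{R+2}(0)$. Continue along nonadjacent arcs of this boundary to $(\pm(R+2),0)$, and then step out to $(\pm m,0)$, where $m=R+3$.

Now suppose that $v$ is pivotal. With $v$ occupied, a shortest crossing is an induced path through $v$. Removing $v$ leaves a left path and a right path. Modify them by the quoted theorem, and extend them to neighbors of $0$ by the two paths just built. In $B_{m'+1}(0)$, occupy exactly the sites of the new paths. Then $T'$ is vacant, and occupying $v$ creates a crossing.

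There is no crossing while $v$ is vacant. To see this, let $\mathcal L$ be the set originally connected to the left column with $v$ vacant. Let $\mathcal L'$ be the union of $\mathcal L\setminus B_{m'+1}(0)$ and the new left path. Suppose $x\in\mathcal L'$ has an occupied neighbor $y$.

- If $x$ or $y$ is in $B_{m'}(0)$, both lie on the new paths. These are nonadjacent, so $y$ is on the left path.
- Otherwise both were originally occupied and $x\in\mathcal L$. Hence $y\in\mathcal L$, so $y$ is not on the right path, and $y\in\mathcal L'$.

Thus no occupied path leaves $\mathcal L'$. This set contains every occupied site of the left column and no site of the right column.

The modification changes a bounded number of sites, so it changes probabilities by a bounded factor. Equation (1) follows from (F3).

*Distant sites.* Let $x$ be at distance $d\ge8$ from $v$, and put $D=\varepsilon L/4$. If both sites are pivotal, three events occur in disjoint regions:

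- four arms about $v$ from radius $1$ to $\min(d/4,D)$;
- one arm about $x$ from radius $1$ to $d/4$;
- four arms about $v$ from radius $2d$ to $D$, provided $2d<D$.

By (F1) and (F2),

$$\mathbb P(v\text{ and }x\text{ are pivotal})\le C\alpha d^{-c}. \tag{2}$$

Suppose all sites of $T\setminus T'$ are farther than $R'$ from $v$. Starting from the event in (1), make them vacant one at a time. If $v$ first stops being pivotal when $x$ is changed, then $v$ and $x$ were both pivotal in the preceding configuration with $v$ occupied. That configuration differs from the original in at most three fixed sites. By (2), this failure has probability at most $C\alpha(R')^{-c}$. Therefore

$$\mathbb P(v\text{ is pivotal and }T\text{ is vacant})\ge c\,[c_R-C(R')^{-c}]\,\alpha .$$

Choose constants $8=R_0<R_1<\dots<R_4$ with $CR_{i+1}^{-c}\le c_{R_i}/2$. One of the four intervals $(R_i,R_{i+1}]$ contains none of the three distances from $v$ to $T$. Take $R=R_i$ and $R'=R_{i+1}$. ∎

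*Proof of Theorem 1.* Name each pixel by its site. Conditioning on all sites except $v$ gives

$$\mathbb E\big[Y(X_v-p)\mathbf 1\{X_T=0\}\big]=(1-2\eta)p(1-p)\,\mathbb P(v\text{ is pivotal and }T\text{ is vacant}). \tag{3}$$

Apply Hoeffding's inequality, with deviation $\theta/2$, to these variables and to $\hat p$. With probability at least $1-4N^{-4}$, every $Z(v,T)$ is within $\theta$ of (3). Assume this from now on.

If $v$ is not on the boundary, its four triples of neighbors block it. So if it is accepted, its neighbors are identified correctly.

A boundary site is never accepted, because more than four triples block it. In the left or right column, every triple containing its inward neighbor does so. Elsewhere on the boundary, every triple containing two of its three neighbors does so.

By Lemma 2 and the choice of $n$, every site at distance at least $\varepsilon L/3$ from the boundary is accepted. The graph of step 3 is therefore an induced subgraph of the lattice that contains the central subgrid.

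Its 4-cycles are lattice faces, and each edge lies in at most two of them. An oriented corner face thus determines a whole grid. Step 4 tries the $O(N)$ choices, and any grid it finds is a true subgrid.

By Lemma 1, the correct direction has error at most $C_0\varepsilon$ at every permeability. In the square, the wrong direction errs whenever there is an occupied left-right crossing between heights $L/4$ and $L/2$, and a vacant one between heights $L/2$ and $3L/4$. By (F1), this has probability at least $c$ at the training permeability. For small $\varepsilon$, the second batch selects the correct direction except with probability $e^{-cn}$. Step 1 dominates the running time. ∎

The output is a graph, so it gives both the spanning status and the spanning-cluster density of the recovered subgrid exactly, on every configuration. The density never appears in the labels. The theorem permits, for example, 20% inverted labels and training only where $\Pi=0.05$. These conditions correspond to the noise and truncation tests of [3].

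### B. Determine the number of samples by counting permutations

**Theorem 2.** *Fix $\kappa$ and $\eta$.*

*(a) For each $\varepsilon>0$, exhaustive search with $CN\ln N$ samples has error at most $\varepsilon$ with probability at least $1-1/L$.*

*(b) There is $\varepsilon_0>0$ with the following property. If $\pi$ is uniform, every learner that reaches error at most $\varepsilon_0$ with probability at least $1/2$ needs $cN\ln N$ samples.*

Part (b) does not assume that the learner tries to find $\pi$. It rests on the fact that few permutations nearly preserve spanning. Our proof uses the spectral sample and its relation to pivotal sites [6,7]. The entropy of that sample is studied in [18].

**Lemma 3.** *For some $\varepsilon_0>0$, the set $G=\{\sigma:\mathbb P(f_\sigma\ne f)\le2\varepsilon_0\}$ satisfies $|G|\le N^{(1-c)N}$.*

*Proof.* Expand $F=2f-1$ in the orthonormal basis

$$\chi_S=\prod_{v\in S}\frac{\omega_v-p}{\sqrt{p(1-p)}}.$$

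Then $\mu(S)=\hat F(S)^2$ is a probability distribution. Let $S_0$ be the part of $S$ in the central square of side $L/2$.

*The set $S_0$ is often large.* For central $v$, (F3) gives

$$\mu(v\in S)=4p(1-p)\,\mathbb P(v\text{ is pivotal})\asymp\alpha .$$

For central $u,v$ at distance $d$, the quantity $\mu(u,v\in S)$ is at most $C$ times the probability that the mixed second difference of $F$ is nonzero. On that event, each site is pivotal for some state of the other. There are then four arms about each site up to radius $d/3$, and four arms from radius $2d$ to $L/4$ if $2d<L/4$. By (F2),

$$\mu(u,v\in S)\le C\alpha\,\alpha(1,d)\le C\alpha^2(L/d)^{2-a}.$$

Thus $\mathbb E_\mu|S_0|\asymp N\alpha$ and $\mathbb E_\mu|S_0|^2\le C(N\alpha)^2$. The Paley–Zygmund inequality gives

$$\mu(|S_0|\ge cN\alpha)\ge c_0>0. \tag{4}$$

*The set $S$ is spatially concentrated.* Divide $\Lambda$ into $k^2$ nearly equal blocks, where $k=\lfloor L^{a/3}\rfloor$. By (F2), $k^2=o(N\alpha)$. For a block $B$,

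$$\mu(S\cap B\ne\emptyset)=\mathbb E\operatorname{Var}(F\mid\omega_{\Lambda\setminus B})\le Ck^{-c},$$

because $B$ can affect $F$ only if an arm joins its vicinity to distance $L/3$.

Call a set *thin* if the blocks that it meets contain at most $NL^{-\beta}$ sites. For a small constant $\beta>0$, Markov's inequality gives $\mu(S\text{ is not thin})=o(1)$.

*Entropy.* Take $\varepsilon_0=c_0/18$, and write $F_\sigma=2f_\sigma-1=\sum_S\hat F(S)\chi_{\sigma(S)}$. If $\sigma\in G$, then $\|F_\sigma-F\|_2^2\le8\varepsilon_0$. Projecting onto the basis functions of sets that are not thin gives

$$\mu(\sigma(S)\text{ is not thin})\le9\varepsilon_0=c_0/2. \tag{5}$$

Let $\sigma$ be uniform on $G$, and put $r(S)=\mathbb P(\sigma(S)\text{ is thin})$. By (4) and (5), $\mathbb E_\mu[r(S)|S_0|]\ge cN\alpha$.

For $A\subseteq\Lambda$, let $D(A)=|A|\ln N-H(\sigma|_A)$, where $H$ is the Shannon entropy. This is the relative entropy of $\sigma|_A$ with respect to independent uniform images.

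Independent uniform images of $S_0$ form a thin set with probability at most $2^{k^2}L^{-\beta|S_0|}$. Under $\sigma$, this probability is at least $r(S)$. The data processing inequality gives

$$D(S_0)\ge\beta\,r(S)|S_0|\ln L-(k^2+1)\ln2 .$$

Hence $\mathbb E_\mu D(S_0)\ge cN\alpha\ln L$.

For an upper bound, we use the proof of Shearer's inequality. Order the sites, and put $\Delta_v=\ln N-H(\sigma(v)\mid\sigma(u),\,u<v)\ge0$. The chain rule gives $D(A)\le\sum_{v\in A}\Delta_v$, with equality for $A=\Lambda$. Therefore

$$\mathbb E_\mu D(S_0)\le C\alpha D(\Lambda)=C\alpha\,(N\ln N-\ln|G|).$$

Comparing the two bounds proves the lemma. ∎

*Proof of Theorem 2.* (a) A classifier with error $e$ disagrees with a label with probability $\eta+(1-2\eta)e$. By Hoeffding's inequality, $CN\ln N$ samples estimate all $N!$ such probabilities within $(1-2\eta)\varepsilon/2$, with the required confidence.

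(b) Condition on the images and on the learner's random choices, which are independent of $\pi$. The $n$ labels allow at most $2^n$ outputs. If one output has error at most $\varepsilon_0$ for both $\pi_0$ and $\pi$, then $\pi_0^{-1}\pi\in G$. The success probability is therefore at most

$$2^n|G|/N!\le2^ne^NN^{-cN}. \qquad ∎$$

### C. Locate the computational threshold by statistical queries

Put $\gamma=\alpha$ for the cylinder and $\gamma=L^{-1-a}$ for the square. In both cases $1/N\le\gamma\le CL^{-1-a}$.

**Theorem 3.** *Fix $\kappa$ and $\eta$.*

*(a) For each $\varepsilon>0$, error at most $\varepsilon$ is reached with $O(N^4)$ queries of precision $c\alpha$.*

*(b) For each $\delta>0$ there is $c>0$ with the following property. Let $\pi$ be uniform, and let a learner make at most $\exp(L^c)$ queries of precision $\tau\ge\gamma L^\delta$. There are valid answers for which, with probability at least $1-\exp(-L^c)$, its output $h$ satisfies*

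$$|\operatorname{Cov}(h,f_\pi)|\le L^{-c},\qquad \mathbb P(h\ne f_\pi)\ge\min(\mathbb Ef,\,1-\mathbb Ef)-2L^{-c}.$$

Thus the output is asymptotically no better than a constant guess. Part (a) follows by querying the quantities (3), and using two more queries to choose the direction. We now prove (b).

We may assume $\delta<a/2$. Put

$$\xi=\gamma L^{\delta/2},\qquad q=\lfloor L^b\rfloor,$$

where $b\in(0,\delta/5)$ is small enough for Lemma 4. Note that $qL\xi\le L^{-c}$.

Call an image $x$ *typical* if $|\sum_ix_i-pN|\le qL$. Atypical images have probability at most $2e^{-2q^2}$. A *restriction of size $k$* prescribes the values of $\pi$ at $k$ sites.

**Lemma 4.** *If $b$ is small enough, then for every typical $x$, every restriction $\mathcal R$ of size at most $q$, and every site $v$,*

$$\mathbb P_\pi(v\text{ is pivotal in }x\circ\pi\mid\mathcal R)\le\xi .$$

*Proof.* First take independent percolation $\omega$ at any $p'\in W_{\kappa/2}$. Overwrite a fixed set $J$ of at most $q$ sites with fixed values, and call the result $\omega^J$.

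*Long paths avoid $J$.* By (F1), we can choose $r=q^{C_1}$ so that, with probability at least $1-C/q$, no path of either type in $\omega$ starts next to $J$ and travels distance $r$. On this event, a self-avoiding path of $\omega^J$ that meets $J$ consists of at most $q$ sites of $J$ and $q+1$ pieces of diameter at most $2r$. Consequently, every path of $\omega^J$ with diameter above $8qr$ avoids $J$ and is also present in $\omega$.

*A product over scales.* Fix a large constant $K$. Consider the annuli $K^i\le|z-v|<K^{i+1}$ that lie between radii $16qr$ and $L/4$. If $v$ is pivotal, each annulus has

- four alternating arms, if it meets no side;
- three alternating half-plane arms, if it meets one side;
- two quadrant arms of opposite types, if it meets two sides.

Here we discard the bounded number of annuli at and next to each change of case. The last case does not arise on the cylinder.

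By (F2) and (F4), the probability in $\omega$ is at most $C\alpha(K^i,K^{i+1})$ in the first two cases, and at most $CK^{-1-a}$ in the third. Passing to $\omega^J$ adds at most $C/q\le K^{-2}$, so bounds of the same form hold there.

The annuli are disjoint. Multiplying their bounds and using (F2), all the arm events occur with probability at most

$$C_K\,q^{C_2}L^{(\ln C)/\ln K}\,\gamma, \tag{6}$$

where $C$ and $C_2$ do not depend on $K$. For the square, we used $\alpha(1,d)(d/L)^{1+a}\le CL^{-1-a}$, with $d$ the distance to the nearest corner. Choose $K$ large and then $b$ small, so that (6) is at most $\gamma L^{\delta/4}$.

*A fixed number of occupied sites.* Given $\mathcal R$, the configuration $x\circ\pi$ has fixed values on a set $J$. On the other $M=N-|J|$ sites it is uniform with a fixed number $m$ of occupied sites. The density $p'=m/M$ satisfies $|p'-p|\le3q/L$.

Russo's formula and (6), applied to the square with $J=\emptyset$, bound the derivative of $\Pi$ by $L^{1-a+\delta/4}$ throughout $W_{\kappa/2}$. Since $p\in W_\kappa$, it follows that $p'\in W_{\kappa/2}$.

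The arm events involve $k\le M/2$ of the free sites. Consider a pattern on these sites with $j$ of them occupied. The ratio of its probability at fixed $m$ to its probability under $\mathbb P_{p'}$ is

$$\frac{\mathbb P(\mathrm{Bin}(M-k,p')=m-j)}{\mathbb P(\mathrm{Bin}(M,p')=m)}\le C,$$

by Stirling's formula. This proves the lemma. ∎

Next, let $\sigma$ be a uniform permutation of $M$ pixels. Let $t=(u_1,w_1,\dots,u_j,w_j)$ be a uniform tuple of $2j$ distinct pixels. Call a function of $t$ *odd* if exchanging any $u_i$ with $w_i$ changes its sign.

**Lemma 5.** *If $A$ and $B$ are odd, then*

$$\big\|\mathbb E_t[A(t)B(\sigma t)]\big\|_{L^q(\sigma)}\le\lambda_j\|A\|_\infty\|B\|_2,\qquad \lambda_j=(3qj/M)^{j/2}.$$

*The same bound holds with the roles of $A$ and $B$ exchanged.*

*Proof.* Write the average as $\mathbb E_t[A(\sigma^{-1}t)B(t)]$. Generate $t$ by choosing a uniform list of $\lfloor M/2\rfloor$ disjoint ordered pairs, and then one of its $n_j=\binom{\lfloor M/2\rfloor}{j}$ sublists of length $j$.

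Fix the list. Compose $\sigma$ with independent fair swaps of its pairs, which preserves the law of $\sigma$. Since $A$ is odd, each term is multiplied by the product of the signs of its $j$ pairs. Different sublists give different products.

Bonami's inequality [19] says that a polynomial of degree $j$ in independent fair signs has $L^q$ norm at most $(q-1)^{j/2}$ times its $L^2$ norm. The average over sublists therefore has $L^q$ norm at most

$$q^{j/2}n_j^{-1/2}\|A\|_\infty\Big(n_j^{-1}\sum_tB(t)^2\Big)^{1/2}.$$

Average over lists by the Minkowski and Jensen inequalities, and use $n_j\ge(M/3j)^j$. Replacing $\sigma$ by $\sigma^{-1}$ gives the second statement. ∎

Let $\bar f(x)=\mathbb E_\pi f_\pi(x)$. This function depends only on the number of occupied pixels. We now show that a fixed query almost never distinguishes $f_\pi$ from $\bar f$. The passage to a maximal restriction is borrowed from the theory of global hypercontractivity [20].

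**Lemma 6.** *Let $\mathbb E\psi^2\le1$ and $g(\pi)=\mathbb E[\psi\,(f_\pi-\bar f)]$. Then*

$$\mathbb P_\pi\big(|g(\pi)|>Cq^2\xi\big)\le2e^{-q}.$$

*Proof.* Let $\mathcal B$ be any set of permutations with probability above $e^{-q}$. We construct a distribution $\nu$ on $\mathcal B$ with $|\mathbb E_\nu g|\le Cq^2\xi$. Applying this to the two tails of $g$ proves the lemma.

Choose a restriction $\mathcal R$ of the largest size $k$ for which $\mathbb P(\mathcal B\mid\mathcal R)\ge e^k\mathbb P(\mathcal B)$. Then $k<q$. Let $U$ be the uniform law on $\mathcal R$, and let $\nu$ be the uniform law on $\mathcal B\cap\mathcal R$. For every further restriction $\mathcal R'$ of size $l$, maximality gives

$$\frac{d\nu}{dU}\le e^q,\qquad \nu(\mathcal R')\le e^lU(\mathcal R'). \tag{7}$$

By the Cauchy–Schwarz inequality, atypical images contribute at most $2e^{-q^2}$ to $g$. We discard them.

*The effect of the restriction.* Start from a uniform permutation and impose the $k$ conditions one at a time. To impose $\pi(v)=w$, exchange the values of $\pi$ at $v$ and $u=\pi^{-1}(w)$. The result is uniform under the conditions imposed so far.

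Since $f$ is increasing, an exchange changes $f$ only if $u$ or $v$ is pivotal. Conditioning on $u$ adds one condition, so Lemma 4 bounds this probability by $2\xi$. Hence

$$|\mathbb E_Uf_\pi(x)-\bar f(x)|\le2q\xi\quad\text{for typical }x. \tag{8}$$

*Decomposition into levels.* Condition on the $k$ assigned pixels of $X$, and on the number $m$ of occupied pixels among the other $M=N-k$. These $M$ pixels are then uniform on the *slice* of vectors with $m$ ones. Write $\pi=\sigma\pi_0$, where $\pi_0\in\mathcal R$ is fixed and $\sigma$ permutes the free pixels. We prove, on each typical slice,

$$\big|\mathbb E_\nu\langle\psi,f_\pi\rangle-\mathbb E_U\langle\psi,f_\pi\rangle\big|\le C(q\xi+q^2/M)\,\|\psi\|_2, \tag{9}$$

with the inner product and norm taken on that slice. We may normalize $\|\psi\|_2=1$.

The functions on the slice form an orthogonal sum of inequivalent, absolutely irreducible representations $V_j$ of the symmetric group, for $0\le j\le\min(m,M-m)$ [21]. The dimension of $V_j$ is $d_j=\binom Mj-\binom M{j-1}$, and it is spanned by the functions

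$$e_t(x)=\prod_{i=1}^j(x_{u_i}-x_{w_i}).$$

Let $g_j(\sigma)$ be the contribution of $V_j$ to $\langle\psi,f_\pi\rangle$. The left side of (9) equals $|\mathbb E_\nu\sum_{j\ge1}g_j|$.

By Schur's lemma, the average over $t$ of the projections onto $e_t$ is $1/d_j$ times the projection onto $V_j$. Hence $g_j(\sigma)=\mathbb E_t[A(t)B(\sigma t)]$, where

$$A(t)=\sqrt{d_j}\,\frac{\langle f_{\pi_0},e_t\rangle}{\|e_t\|_2},\qquad B(t)=\sqrt{d_j}\,\frac{\langle\psi,e_t\rangle}{\|e_t\|_2}.$$

Both functions are odd and have $L^2$ norm at most one. By (7), every function $Z$ of $\sigma$ satisfies $\mathbb E_\nu|Z|\le e\|Z\|_{L^q(U)}$. We treat three ranges of $j$.

*Levels $1$ and $2$.* The quantity $|\langle f_{\pi_0},e_t\rangle|$ is at most the probability that exchanging pixels $u_1$ and $w_1$ changes $f_{\pi_0}$. By Lemma 4, this is at most $2\xi$. Since $\|e_t\|_2\ge c$, we have $\|A\|_\infty\le CM^{j/2}\xi$. Lemma 5 gives $\mathbb E_\nu|g_j|\le Cq\xi$.

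*Levels $3\le j\le q$.* Put $z=\lambda_j^{-1/3}$. Split $A=A'+A''$ with $A'=A\mathbf 1\{|A|\le z\}$, and split $B$ in the same way. All four parts are odd.

By Lemma 5, the pairs $(A',B)$ and $(A'',B')$ each contribute at most $ez\lambda_j$. Both $\|A''\|_1$ and $\|B''\|_1$ are at most $1/z$. By (7) with $l=2j$, the pair $(A'',B'')$ contributes at most $e^{2j}z^{-2}$. Thus

$$\mathbb E_\nu|g_j|\le(2e+e^{2j})\lambda_j^{2/3}\le(Cq^2/M)^{j/3}.$$

These bounds sum to at most $Cq^2/M$.

*Levels $j>q$.* Here $d_j\ge(M/q)^q/(M+1)$. Schur orthogonality gives

$$\mathbb E_U\Big(\sum_{j>q}g_j\Big)^2\le(M+1)(q/M)^q .$$

By (7) and the Cauchy–Schwarz inequality, the contribution under $\nu$ is at most $[(M+1)(eq/M)^q]^{1/2}\le1/M$.

This proves (9). Average it over slices, add (8), and use $1/M\le C\xi$. ∎

*Proof of Theorem 3(b).* Fix the learner's random choices. Consider the run in which each query $\psi$ receives the answer

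$$\eta\,\mathbb E\psi+(1-2\eta)\,\mathbb E[\psi\bar f].$$

The queries and the output $h$ of this run do not depend on $\pi$.

Since $Cq^2\xi\le\tau$, Lemma 6 and a union bound apply to the $Q$ queries and to $h$. Except with probability $2(Q+1)e^{-q}$, all these answers are valid and $|\mathbb E[h(f_\pi-\bar f)]|\le Cq^2\xi$. For the exceptional permutations, give exact answers. Outside the exceptional set,

$$|\operatorname{Cov}(h,f_\pi)|\le Cq^2\xi+\sqrt{\operatorname{Var}\bar f}.$$

When the number of occupied pixels increases by one, $\bar f$ increases by the probability that a uniformly chosen vacant site is pivotal. In the typical range this is at most $C\xi$, by Lemma 4. Hence

$$\operatorname{Var}\bar f\le C(qL\xi)^2+2e^{-2q^2}\le L^{-c}.$$

This proves the covariance bound, after decreasing $c$. The error bound follows from

$$\mathbb P(h\ne f_\pi)=\mathbb Eh\,(1-\mathbb Ef)+(1-\mathbb Eh)\,\mathbb Ef-2\operatorname{Cov}(h,f_\pi). \qquad ∎$$

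For the square, taking $\delta=a/2$ shows that queries with $\tau^{-2}\le L^{2+a}$ fail, although $O(L^2\ln L)$ samples contain enough information. For the cylinder, the two parts of Theorem 3 match: the threshold is $\tau^{-2}=\alpha^{-2}L^{o(1)}$.

The only loss for the square comes from its corners. If the quadrant probability in (F4) is at most $C\alpha(l,m)$, the proof gives $\gamma=\alpha$ there too. The expected exponents, $2$ and $5/4$, satisfy this inequality, but we have not proved it for this lattice.

## V. Conclusions

The spanning status of an individual percolation configuration can be learned in polynomial time, from noisy labels and without the positions of the pixels. A rule learned at one permeability in the transition region remains accurate at all permeabilities. The noise tolerance and extrapolation observed in [3] for averaged curves can thus be achieved configuration by configuration, on the task where the networks of [5] failed.

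The information needed is of order $L^2\ln L$ labels. The blocking learner uses $O(\alpha^{-2}\ln L)$, which is $L^{5/2+o(1)}$ at the accepted value of the four-arm exponent. For statistical query methods, a polynomial gap is proved under both boundary conditions, and the exponent of the blocking learner is optimal on the cylinder.

These results have limits. Our learner is designed for connectivity rules, and we do not show that training a standard CNN finds the same rule. Theorem 3 concerns statistical queries and does not cover every polynomial-time algorithm. The statements are asymptotic in $L$, and they give no new numerical estimate of $p_c$.
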